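\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\BP}[2]{\mathsf{S4BP}^{#1}_{#2}}
\newcommand{\PTAB}{\mathsf{PTAB}}
\newcommand{\NExt}{\mathsf{NExt}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ve}{\varnothing}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}

\title{Counting Pretabular Tense Logics with Bounded Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
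\maketitle

\begin{abstract}
Let $\BP{k,l}{n,m}$ be the extension of tense $\mathsf{S4}$ that bounds depth, z-degree, forth-width and back-width by $k,l,n,m\leq\omega$. Chen solved a problem of Rautenberg by showing that $\BP{2,\omega}{2,3}$ has $2^{\aleph_0}$ pretabular extensions. We decide, for every choice of the four parameters, whether the number of pretabular extensions is finite, $\aleph_0$ or $2^{\aleph_0}$. Up to time reversal, there are exactly nine minimal choices that give $2^{\aleph_0}$. Seven of them have finite z-degree, and each of these admits a continuum of pretabular logics without the finite model property. The other two are $\BP{2,\omega}{2,3}$ and $\BP{3,\omega}{2,2}$, and each admits a continuum of pretabular logics with the finite model property. This answers two questions of Chen.
\end{abstract}

\section{Introduction}

The \emph{tabular} logics are those determined by one finite frame, and the \emph{pretabular} logics are the maximal ones among the consistent non-tabular logics. The size of the set $\PTAB(L)$ of pretabular extensions of $L$ is a classical measure of the complexity of the lattice $\NExt(L)$ of normal extensions of $L$. The modal logic $\mathsf{S4}$ has five pretabular extensions \cite{EM,Mak}, whereas $\mathsf{K4}$ has $2^{\aleph_0}$ \cite{Blok}.

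Rautenberg \cite{Rau} asked for this number in the case of the tense logic $\mathsf{S4}_t$. Kracht \cite{Kracht} found a pretabular extension with no modal analogue, the logic of garlands. The question was answered by Chen \cite{Chen}, who introduced the logics $\BP{k,l}{n,m}$ and proved that $|\PTAB(\BP{k,l}{n,m})|$ is finite when all parameters are finite, is $5$ for $\BP{\omega,1}{1,1}$, is $\aleph_0$ for $\BP{2,\omega}{2,2}$, and is $2^{\aleph_0}$ for $\BP{2,\omega}{2,3}$. Aguilera, Bezhanishvili and Takahashi \cite{ABT} then showed in ZFC that $\PTAB(L)$ is always countable or of size $2^{\aleph_0}$. Their argument does not tell which alternative holds for a given $L$. Chen asked for the size of $\PTAB(\BP{3,\omega}{2,2})$ and for the number of pretabular extensions of $\mathsf{S4}_t$ with the finite model property (FMP), and noted that little is known in finite z-degree. (We quote these results and questions from \cite{Chen}; see also the dissertation \cite{Thesis}.)

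In this paper we treat the whole range of parameters. Time reversal interchanges $n$ and $m$, so it is enough to consider $n\leq m$.

\begin{theorem}[Trichotomy]\label{thm:main}
Let $1\leq k,l,n,m\leq\omega$ with $n\leq m$, and let $\kappa=|\PTAB(\BP{k,l}{n,m})|$.
\begin{enumerate}[(1)]
\item $\kappa=2^{\aleph_0}$ if and only if $(k,l,n,m)$ is coordinatewise greater than or equal to one of
\[
\begin{array}{llll}
(2,\omega,2,3),&(3,\omega,2,2),\\
(2,6,2,\omega),&(2,4,3,\omega),&(2,3,\omega,\omega),&(3,2,2,\omega),\\
(\omega,3,2,3),&(\omega,2,3,3),&(\omega,2,2,4).
\end{array}
\]
\item $\kappa=\aleph_0$ if and only if $(k,l,n,m)$ is one of
\begin{gather*}
(2,\omega,2,2),\qquad(2,5,2,\omega),\qquad(\omega,2,2,3),\\
(2,3,n,\omega)\text{ with }4\leq n<\omega,\qquad(\omega,l,2,2)\text{ with }2\leq l<\omega.
\end{gather*}
\item In all other cases $\kappa$ is finite.
\end{enumerate}
\end{theorem}

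For the two quadruples in the first row of (1) we construct $2^{\aleph_0}$ pretabular logics with the FMP, which answers both questions of Chen. For the other seven we construct $2^{\aleph_0}$ pretabular logics without the FMP. A related phenomenon was found by Dziobiak \cite{Dz}: finitely generated varieties of distributive double p-algebras can have covers that are not finitely generated.

In infinite z-degree we follow Chen's idea of coding uniformly recurrent sequences into garlands, and we use the local t-morphisms of \cite{Chen}. A distance argument replaces the case analysis given there. In finite z-degree we construct algebras whose generators belong to every infinite subalgebra of every ultrapower. Most of the work lies in the upper bounds, where the FMP is not available and general frames have to be considered. For forth-width $1$ we rely on a theorem of Bezhanishvili, Martins and Moraschini \cite{BMM}.

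Sections~\ref{sec:prelim} and~\ref{sec:infl} contain preliminaries and general tools. Sections~\ref{sec:trees}--\ref{sec:width} deal with the finite and countable cases. Sections~\ref{sec:rigid} and~\ref{sec:garland} construct the families of size $2^{\aleph_0}$. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:concl} lists remaining questions.

\section{Preliminaries}\label{sec:prelim}

We follow \cite{Chen} for tense logics, general frames and t-morphisms. All logics are consistent extensions of $\mathsf{S4}_t$, so frames are preorders $(X,\leq)$. For $Y\sub X$ we write $\up Y$ and $\dn Y$ for the upset and the downset generated by $Y$, and put $Y^\sharp=\up Y\cup\dn Y$. We omit braces around singletons, and write $x\parallel y$ if $x$ and $y$ are incomparable. Distances and balls are taken in the comparability graph. A frame is \emph{rooted} if this graph is connected, and its \emph{z-degree} is then the diameter. The \emph{depth} is the supremum of the sizes of strict chains. The \emph{forth-width} and the \emph{back-width} are the suprema of the sizes of antichains in the sets $\up x$ and $\dn x$, respectively. A frame is \emph{image-finite} if every $x^\sharp$ is finite.

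A rooted refined frame validates $\BP{k,l}{n,m}$ if and only if its depth, z-degree, forth-width and back-width are at most $k,l,n,m$, where $\omega$ means that there is no bound \cite[Fact 4.4]{Chen}. Increasing a parameter therefore enlarges $\PTAB(\BP{k,l}{n,m})$.

An \emph{algebra on $X$} is a field of subsets of $X$ closed under $\up$ and $\dn$. We view a descriptive frame as a Stone space with a closed preorder whose clopen sets form an algebra. In such a frame $\up$ and $\dn$ preserve closed sets, and if $x\nleq y$ then some clopen upset contains $x$ and omits $y$. In a descriptive poset every point lies between a minimal and a maximal point.

\begin{fact}[{\cite[Theorem 3.7]{CM}, \cite[Sections 2 and 3]{Chen}}]\label{fact:basic}\
\begin{enumerate}[(1)]
\item There are formulas $\mathbf{tab}_i$ such that a logic is tabular if and only if it contains one of them. Hence, by Zorn's lemma, every non-tabular logic has a pretabular extension.
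\item The rooted refined frames of a tabular logic have bounded finite size. A non-tabular logic has an infinite rooted refined frame.
\item An image-finite refined frame has the same logic as its underlying Kripke frame.
\item Let $G,H$ be Kripke frames such that $H$ is image-finite and validates $\Log(G)$. Let $y\in H$ and $r\geq1$. Then there are $x\in G$ and a map $f$ from the ball of radius $r$ about $x$ into $H$ such that $f(x)=y$, and $f[\up z]=\up f(z)$ and $f[\dn z]=\dn f(z)$ for all $z$ at distance less than $r$ from $x$.
\end{enumerate}
\end{fact}

If $L$ has finite z-degree, then the universal modality is definable on its rooted frames. We use the following standard consequences. An $L$-algebra is subdirectly irreducible if and only if it is simple, if and only if its descriptive frame is rooted. Simple $L$-algebras are closed under subalgebras and ultraproducts. By J\'onsson's lemma, if $\A$ is a simple $L$-algebra, then every simple algebra for $\Log(\A)$ embeds into an ultrapower of $\A$. If $\A$ is an algebra on $X$, we regard an ultrapower of $\A$ as an algebra on the corresponding ultrapower $X^*$ of $X$.

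By Fact~\ref{fact:basic}(2), \emph{a pretabular logic is the logic of any class of its rooted refined frames whose sizes have no finite bound}. All our upper bounds rest on this observation.

\section{Stable partitions and inflations}\label{sec:infl}

A partition of a frame into finitely many nonempty admissible sets, called \emph{cells}, is \emph{stable} if $\up P$ and $\dn P$ are unions of cells for every cell $P$. Stable partitions correspond to finite subalgebras, and their quotients are the finite t-morphic images.

A \emph{series} is a sequence of finite rooted frames of unbounded size in which each frame is a t-morphic image of the next. A pretabular logic that is valid in infinitely many members of a series is the logic of that series.

\begin{definition}
Let $F$ be a finite rooted poset and $x\in F$. Replace $x$ by $N$ points, each related to the other points of $F$ as $x$ was. According as the new points form a cluster, a chain or (if $|F|>1$) an antichain, we obtain three series indexed by $N\geq1$. Their members are \emph{inflations}, and their logics are the \emph{inflation logics} with \emph{base} $(F,x)$. The pair $(F,x)$ is \emph{reduced} if $\{x\}$ generates the algebra $\mathcal P(F)$.
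\end{definition}

There are only countably many inflation logics. Cluster inflations of reduced pairs are the c-irreducible pre-skeletons of \cite[Section 5]{Chen}.

\begin{lemma}\label{lem:reduce}
Let $L$ be pretabular and of finite z-degree. Then $L$ is an inflation logic or is valid in an infinite rooted descriptive poset. If $L$ is an inflation logic, it has a reduced base.
\end{lemma}
\begin{proof}
Take an infinite rooted descriptive frame $X$ for $L$. The Boolean combinations of clopen upsets form a subalgebra whose dual is a rooted poset. If this subalgebra is finite, then $X$ has finitely many clusters, all clopen, and one of them is infinite. Splitting that cluster into $N$ clopen parts gives a stable partition whose quotient is a cluster inflation.

For the second claim, let $(F,x)$ be a base, and let $F'$ be the quotient of $F$ given by the subalgebra generated by $\{x\}$. Then $(F',\{x\})$ is reduced, and its inflations are t-morphic images of those of $(F,x)$.
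\end{proof}

\begin{lemma}\label{lem:infinite}
Let $L=\BP{k,l}{n,m}$. Suppose that singletons in finite rooted posets for $L$ generate subalgebras of unbounded size. Then $\PTAB(L)$ is infinite.
\end{lemma}
\begin{proof}
Passing to quotients, we find arbitrarily large reduced pairs $(F,x)$ for $L$. Replace $x$ by an infinite cluster to obtain a frame $G$ for $L$, and let $L'$ be a pretabular extension of $\Log(G)$. An infinite simple $L'$-algebra $\B$ is an algebra on an ultrapower of $G$, which is again $F$ with $x$ replaced by a cluster $C$. Since $C$ is cofinite, $\B$ contains a nonempty $Y\sub C$. So $\B$ contains $C=\up Y\cap\dn Y$, and hence every cluster. Thus $\B$ has exactly as many upsets as $F$. This number is therefore determined by $L'$, and it is unbounded as $F$ varies.
\end{proof}

\section{Pretabular tense logics in $\NExt(\BP{\omega,\omega}{1,\omega})$}\label{sec:trees}

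Rooted frames of forth-width $1$ are upward directed, so their z-degree is at most $2$. A rooted descriptive poset of forth-width $1$ is a \emph{co-tree}: it has a top, and every $\up x$ is a chain. Its clopen upsets form a bi-G\"odel algebra, that is, a bi-Heyting algebra validating $(p\to q)\vee(q\to p)$. The \emph{$N$-comb} consists of a chain $t_1>\dots>t_N$ with one new minimal point below each $t_i$. The main theorem of \cite{BMM} implies that \emph{a variety of bi-G\"odel algebras which is not locally finite contains the algebras of upsets of all finite combs}.

\begin{theorem}\label{thm:trees}
$\PTAB(\BP{\omega,\omega}{1,\omega})$ is finite.
\end{theorem}
\begin{proof}
Let $x$ be a point of a finite co-tree, and let $I$ be the set of points incomparable with $x$. The nonempty sets among
\[
\{x\},\quad \dn x\sm\{x\},\quad I,\quad \up x\cap\up I,\quad \up x\sm(\{x\}\cup\up I)
\]
form a stable partition. So reduced bases have at most five points, and only finitely many of the pretabular logics in question are inflation logics.

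Let $L$ be any other one. By Lemma~\ref{lem:reduce} it has an infinite descriptive co-tree. We claim that its bi-G\"odel algebra $H$ has arbitrarily large finite subalgebras. This is clear if $H$ is locally finite. Otherwise the comb algebras lie in the variety generated by $H$. Subalgebras of ultrapowers of $H$ are simple, since the pseudocomplement of the dual pseudocomplement of any element other than $1$ is $0$. By J\'onsson's lemma the comb algebras embed into ultrapowers of $H$, and being finite, into $H$. This proves the claim. So $L$ has arbitrarily large finite co-trees.

Call a point \emph{branching} if it has at least two lower covers. Given $N$, a sufficiently large finite co-tree has one of the following.
\begin{enumerate}[(a)]
\item A point with $N$ lower covers $x_1,\dots,x_N$. Collapsing each $\dn x_i$ to a point gives an antichain inflation.
\item $N$ consecutive non-branching points on a maximal chain. Then the co-tree is a chain inflation.
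\item A maximal chain $C$ with at least $N$ branching points. Let $t_1>\dots>t_N$ be the highest ones. The sets $\up t_1$, $\dn t_N\sm\{t_N\}$, and $\up t_{i+1}\sm\up t_i$ and $\dn t_i\sm(C\cup\dn t_{i+1})$ for $i<N$, form a stable partition whose quotient is the $N$-comb.
\end{enumerate}
In (a) and (b) the base can be reduced to at most five points. As $L$ is not an inflation logic, these cases occur for only finitely many $N$. By (c) the combs form a series, and $L$ is its logic.
\end{proof}

\section{Pretabular tense logics of depth $2$ and small z-degree}\label{sec:depth}

Let $X$ be a rooted descriptive poset of depth exactly $2$. Its set $V$ of maximal points and its set $E$ of minimal points are closed and complementary, hence clopen. We call their elements \emph{vertices} and \emph{edges}, and put $\bar e=\up e\cap V$. The forth-width bounds $|\bar e|$. We say that $v$ \emph{lies on} $e$ if $v\in\bar e$, and that $C\sub E$ \emph{covers} $K\sub V$ if $K\sub\up C$.

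Given a finite clopen partition of $V$, the \emph{type} of an edge is the set of cells that it meets. Classifying edges by type gives a stable partition of $X$ exactly when vertices in the same cell lie on edges of the same types. In that case we call the partition of $V$ \emph{stable} too.

Suppose that $X$ is infinite and $V$ is finite. Identify edges with the same vertices, but split one infinite class of edges into $N$ clopen parts. The quotient is an antichain inflation. By Lemma~\ref{lem:reduce} we obtain the following.

\begin{fact}\label{fact:V}
A pretabular logic of depth at most $2$ and finite z-degree is an inflation logic, or is valid in some $X$ as above with $V$ infinite.
\end{fact}

\subsection{Finite forth-width and z-degree $3$}

If the z-degree is at most $3$, then any two vertices lie on a common edge and any two edges have a common vertex. We shall colour the edges so that every vertex lies on edges of all colours. A \emph{sunflower} is a family of sets any two of which have the same intersection, its \emph{kernel}. A large (or infinite) family of sets of bounded size contains a large (or infinite) sunflower \cite{ER}.

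\begin{lemma}\label{lem:blocks}
Let $V$ be infinite, let $M\geq1$, and let $\lambda$ map the two-element subsets of $V$ to $\{0,\dots,n\}$. There are disjoint finite sets $W_1,\dots,W_M$, with union $W$, such that for all but finitely many $v$ and for every $i$, some $w\in W_i$ satisfies
\[
\lambda(v,w)\geq\lambda(w,w')\quad\text{for all }w'\in W\sm\{w\}.
\]
\end{lemma}
\begin{proof}
A \emph{system of size $t$} is a family of disjoint $t$-element sets, called blocks, each with a level in $\{0,\dots,n\}$, such that $\lambda\leq j$ inside a block of level $j$, and $\lambda<\min(j,j')$ between distinct blocks of levels $j$ and $j'$. Call $(r_0,\dots,r_n)$ \emph{feasible} if for every $t$ some system of size $t$ has exactly $r_j$ blocks of level $j$ for each $j$.

Choose $r_0,\dots,r_n$ in turn, with $r_j$ maximal such that $(r_0,\dots,r_j,0,\dots,0)$ is feasible. The maximum exists. Indeed $r_0\leq1$. For $j>0$, one point from each of $t$ blocks of level $j$ gives an additional block of level $j-1$, so unboundedness would contradict the choice of $r_{j-1}$.

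Fix $t$ such that no system of size $t$ realizes $(r_0,\dots,r_{n-1},r_n+1)$. Take a system of size $Mt$ realizing $(r_0,\dots,r_n)$. Split each block into $M$ parts of size $t$, and let $W_i$ be the union of the $i$-th parts. A point $v\notin W$ is as required if there is a block, say of level $j$, each part of which contains some $w$ with $\lambda(v,w)\geq j$. For any other $v\notin W$, select in every block a part on which $\lambda(v,\cdot)$ is less than the level of the block. If $t$ points had the same selection, they would form an additional block of level $n$ for the system of selected parts. So there are only finitely many such $v$.
\end{proof}

\begin{lemma}\label{lem:colour}
Suppose that $X$ has forth-width at most $n<\omega$, that $V$ is infinite, and that any two vertices lie on a common edge. Then for every $N$ there is a partition of $E$ into $N$ clopen sets, each covering $V$.
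\end{lemma}
\begin{proof}
\emph{Step 1: almost all vertices.} Let $\E_0=\{\bar e:e\in E\}$, and let $\E_{j+1}$ consist of the kernels of infinite sunflowers in $\E_j$. Members of $\E_j$ have at most $n-j$ points. By induction on $j$, for $K\in\E_j$ and finite $W\sub V$ there is an edge $e$ with $K\sub\bar e$ and $\bar e\cap W=K\cap W$. Let $\lambda(v,w)$ be the greatest $j$ such that some member of $\E_j$ contains $v$ and $w$. Apply Lemma~\ref{lem:blocks} with $M=(n+1)N$.

For distinct $w,w'\in W$ and $j\geq\lambda(w,w')$, only finitely many members of $\E_j$ contain both $w$ and $w'$, by the sunflower lemma. Let $Z$ be a finite set that includes $W$, all these members, and the exceptional points of Lemma~\ref{lem:blocks}. If $v\notin Z$ and $w\in W_i$ is given by that lemma, then a member of $\E_{\lambda(v,w)}$ containing $v$ and $w$ contains no other point of $W$. Hence
\begin{equation}\label{eq:trace}
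\text{for all $v\notin Z$ and $i\leq M$, some edge through $v$ meets $W$ in a single point, which is in $W_i$.}
\end{equation}

\emph{Step 2: the remaining vertices.} Every vertex lies in infinitely many members of $\E_0$, and so in a member of $\E_1$. Choose $K_1,\dots,K_q\in\E_1$ whose union $Z'$ includes $Z$. Choose edges $e_{ji}$, for $j\leq q$ and $i\leq N$, such that $\bar e_{ji}\cap Z'=K_j$ and the sets $\bar e_{ji}\sm K_j$ are nonempty and pairwise disjoint. Give the vertices $t$ of these edges pairwise disjoint clopen neighbourhoods $U_t\sub V$.

For $j=1,\dots,q$ in turn, choose clopen neighbourhoods $O_{ji}\sub E$ of the $e_{ji}$, all $qN$ of them pairwise disjoint, and put $G_j=V\cap\bigcap_i\up O_{ji}$. This is a clopen neighbourhood of $K_j$. We take $O_{ji}$ so small that all vertices of its edges lie in
\[
\bigcup_{t\in\bar e_{ji}}\Big(U_t\cap\bigcap\{G_h:h<j,\ t\in K_h\}\Big).
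\]
This is possible because $\{e:\bar e\sub U\}=E\sm\dn(V\sm U)$ is clopen for clopen $U$. Let $O=\bigcup_{j,i}O_{ji}$. Group $W_1,\dots,W_M$ into $N$ groups of $n+1$ sets, let $W'_i$ be the union of the $i$-th group, and define closed sets
\[
F_i=\big((E\cap\dn W'_i)\sm O\big)\cup\bigcup_jO_{ji}.
\]
We claim that $F_i\sm\bigcup_{h\neq i}F_h$ covers $V$. It clearly covers each $G_j$. Let $v$ belong to no $G_j$, so that $v\notin Z$. If $v$ lies on an edge of some $O_{jh}$, then $v\in U_t$ for some $t\in\bar e_{jh}\sm(K_1\cup\dots\cup K_{j-1})$. Here $v$ determines $t$, and $t$ determines $j$. So all edges of $O$ through $v$ meet $W$ inside a single set $K_j$, which has at most $n$ points. By \eqref{eq:trace} there are $n+1$ edges through $v$ that meet $W$ in distinct single points of $W'_i$. One of them is outside $O$, and the claim follows.

\emph{Step 3: clopen colours.} Choose clopen sets $C_1,\dots,C_N$ in turn so that $C_i$ covers $V$ and is contained in the open set
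\[
E\sm(C_1\cup\dots\cup C_{i-1}\cup F_{i+1}\cup\dots\cup F_N).
\]
This open set includes $F_i\sm\bigcup_{h\neq i}F_h$ and so covers $V$. Hence $C_i$ exists by compactness of $V$. Finally, add the unused edges to $C_1$.
\end{proof}

\begin{theorem}\label{thm:z3}
$\PTAB(\BP{2,3}{n,\omega})$ is finite for $n\leq3$, and has size $\aleph_0$ for $4\leq n<\omega$.
\end{theorem}
\begin{proof}
The partition $V,C_1,\dots,C_N$ from Lemma~\ref{lem:colour} is stable, and its quotient is an antichain inflation of the two-element chain. By Fact~\ref{fact:V}, all pretabular logics in question are inflation logics.

Let $n\leq3$ and let $(F,x)$ be a reduced base. Distinct edges other than $x$ have distinct sets of vertices, so it suffices to bound $|V|$. Suppose $V$ is large. Take many disjoint pairs of vertices and an edge through each pair. Six of these edges form a sunflower. Its kernel has one or two points, so four of the six pairs avoid it, and the kernel is a single vertex $\infty$. Every edge meets the corresponding four edges and has at most three vertices, so it contains $\infty$. Consequently $\{\infty,v,w\}$ is the vertex set of an edge for all distinct $v,w\neq\infty$. Let $T=\{\infty\}\cup(\up x\cap V)$. The partition of $V$ into $V\sm T$ and the singletons of $T$ is stable. If $x$ is an edge, we may also give it a cell of its own. This contradicts reducedness.

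For $n\geq4$ take vertices $\infty,y,v_0,\dots,v_N$ with $N\geq2$. The edges are obtained by adding $\infty$ to the following sets: $\{y,v_0,v_1\}$, which gives an edge $x$; the pair $\{y,v_1\}$; all triples $\{v_i,v_{i+1},v_{i+2}\}$; and all pairs from $\{y,v_0,\dots,v_N\}$ not contained in $\bar x$. This frame validates $\BP{2,3}{4,\omega}$. The singleton $\{x\}$ generates $V$, by parity of distance, and also $\bar x$. The only other edge inside $\bar x$ singles out $v_0$. The edges through $v_0$ other than $x$ cover all of $\bar x$ except $y$. The edges through $y$ that leave $\bar x$ then give $\infty$, and hence $v_1$. Finally, the edges through both $v_i$ and $v_{i+1}$ give $v_{i+2}$. So Lemma~\ref{lem:infinite} applies.
\end{proof}

\subsection{Forth-width $2$ and z-degree at most $5$}

Now let $X$ have forth-width at most $2$ and z-degree at most $5$. Write $a\sim b$ if $\{a,b\}=\bar e$ for some edge $e$. Loops $a\sim a$ are allowed. Let $\Adj(S)$ be the set of vertices adjacent to some point of $S$. For clopen $U,U'\sub V$, the edges with one end in $U$ and the other in $U'$ form a clopen set. It follows that $\Adj$ preserves clopen sets and, by compactness, that $\sim$ is closed. A partition of $V$ is stable if and only if $\Adj(P)$ is a union of cells for every cell $P$.

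A set $S$ is \emph{independent} if $S\cap\Adj(S)=\ve$, and a finite set is a \emph{clique} if its distinct points are adjacent. Vertices $u,v$ are \emph{twins} if $\Adj(u)=\Adj(v)$. Non-twins are separated by a set $\Adj(P)$ with $P$ clopen, so if there are finitely many twin classes, they are clopen. A vertex \emph{misses} an edge $ab$ if it is adjacent to neither $a$ nor $b$. The bound on the z-degree gives (G1) and (G2) below, and (G3) follows from (G2).
\begin{enumerate}[(G1)]
\item Two distinct vertices are adjacent or have a common neighbour.
\item Two adjacent vertices, possibly equal, never miss the same edge.
\item Let $Q$ be a clique with $|Q|\geq2$. The vertices with no neighbour in $Q$ form an open independent set, and each of their neighbours is adjacent to all but at most one point of $Q$.
\end{enumerate}

We say that $W$ \emph{dominates} $K$ if $K\sub\Adj(W)$. A set $K$ is \emph{$N$-rich} if it has $N$ pairwise disjoint finite subsets that dominate it. A set $S$ is \emph{$N$-good} if it is nonempty, clopen and independent, and $\Adj(S)$ is $N$-rich.

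\begin{lemma}\label{lem:rich}
Let $L$ be pretabular and valid in $X$. If for every $N$ either $V$ is $N$-rich or there is an $N$-good set, then $L$ is an inflation logic.
\end{lemma}
\begin{proof}
Let $S$ be $N$-good and $K=\Adj(S)$. Let $R_1$ consist of the vertices outside $K$ that have a neighbour outside $K$, and put $R_0=V\sm(K\cup R_1)\supseteq S$. Then $\Adj(R_0)=K$, and $\Adj(K)=V$ by richness and (G1). If $R_1\neq\ve$, the points of $S$ miss the edges inside $R_1$, so $\Adj(R_1)=K\cup R_1$ by (G2). Thus in either case $V$ has a stable partition with at most three cells, one of which, say $K$, is $N$-rich.

Split $K$ into clopen sets $P_1,\dots,P_N$ that each dominate $K$. Give an edge between $P_i$ and $P_j$ the colour $i+j\bmod N$. Each colour covers $K$, so the quotient of $X$ is an antichain inflation with a base of bounded size. One base occurs for infinitely many $N$.
\end{proof}

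\begin{lemma}\label{lem:good}
If there are infinitely many twin classes, then for every $N$ there is an $N$-good set.
\end{lemma}
\begin{proof}
A \emph{half-graph of length $r$} consists of independent sets $\{a_1,\dots,a_r\}$ and $\{b_1,\dots,b_r\}$ such that $a_i\sim b_j$ if and only if $j\leq i$.

\smallskip\noindent\textbf{Claim 1:} A half-graph of length $4N$ yields an $N$-good set.

Put $t=2N$. Choose clopen neighbourhoods $U$ of $a_t$ and $U'$ of $b_{t+1}$ so small that $S=U\cup U'$ is independent, and that every neighbour of $U$ (of $U'$) in the half-graph is a neighbour of $a_t$ (of $b_{t+1}$). For $h<t<i<4N$ the set $W=\{b_h,b_{h+1},a_i,a_{i+1}\}$ lies in $\Adj(S)$. Suppose $y\in\Adj(S)$ has no neighbour in $W$. If $y\in\Adj(U)$, then (G2) for the edge $a_{i+1}b_{i+1}$ gives $y\sim b_{i+1}$, although both vertices miss $a_ib_h$. If $y\in\Adj(U')$, the edge $a_hb_h$ gives $y\sim a_h$, although both miss $a_ib_{h+1}$. So $W$ dominates $\Adj(S)$, and there are $N$ disjoint sets of this form.\hfill$\dashv$

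\smallskip
A \emph{pattern of length $r$ over a clique $Q$} is a sequence of edges $a_1b_1,\dots,a_rb_r$ such that $a_i$ has no neighbour in $\{b_{i+1},\dots,b_r\}\cup Q$.

\smallskip\noindent\textbf{Claim 2:} A sufficiently long pattern over a clique $Q$ with $|Q|>2N$ yields an $N$-good set.

The $a_i$ form an independent set, and the $b_i$ are distinct and outside $Q$. For $i<j$ the vertex $a_i$ misses $a_jb_j$, so $b_i\sim b_j$ or $b_i\sim a_j$. By Ramsey's theorem we may assume that the $b_i$ are pairwise non-adjacent or form a clique. In the first case at most one $b_i$ has a loop, by (G2). Removing that index leaves a half-graph, and Claim 1 applies.

In the second case choose clopen neighbourhoods $U_i$ of $a_i$ with no neighbours in $\{b_j:j>i\}\cup Q$. Their union $S$ is independent, and $\Adj(S)$ contains all $b_i$. Take $N$ disjoint blocks of $2N+2$ consecutive $b_i$. If every block dominates $\Adj(S)$, we are done. Otherwise some $y\in\Adj(S)$ has a clopen neighbourhood $U$ with no neighbours in a block $\{b_p,\dots,b_q\}$. The set $S'=U\cup U_p\cup\dots\cup U_{q-2}$ is independent, since its points miss $b_{q-1}b_q$. By (G3), $\Adj(S')$ contains $2N$ points of $Q$, and it also contains $b_p,\dots,b_{q-2}$. Again by (G3), any two points of $Q$ together with any two points of the block dominate $\Adj(S')$. So $S'$ is $N$-good.\hfill$\dashv$

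\smallskip
Call a clique \emph{twin-free} if no two of its points are twins. Suppose first that twin-free cliques have bounded size. Take representatives of the twin classes. Those with loops form a clique, so there are finitely many of them. Following \cite{Wagon}, choose a clique $Q$ of maximum size among the others. Each loopless representative misses an edge of $Q$, or is adjacent to all of $Q$ except one point $q$. For each edge and each $q$ the corresponding set is independent, by (G2) and by maximality of $|Q|$, respectively. So the loopless representatives are covered by finitely many independent sets. Since neighbourhoods are unions of twin classes, for two of these sets $A,B$ there are infinitely many sets $\Adj(a)\cap B$ with $a\in A$. By (G2) they are linearly ordered by inclusion. This gives arbitrarily long half-graphs, and Claim 1 applies.

Suppose now that twin-free cliques have unbounded size. By Claim 2 we may assume that there is a greatest $r\geq0$ such that patterns of length $r$ exist over arbitrarily large twin-free cliques. Fix $t\geq1$ such that there is no pattern of length $r+1$ over a twin-free clique of size $t$. Take a pattern of length $r$ over a twin-free clique $Q$ of size $(N+1)t$, and a clopen $P\supseteq Q$ containing no neighbour of $a_1,\dots,a_r$. Put
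\[
Y=V\sm\Adj(P),\qquad R=V\sm(Y\cup\Adj(Y)).
\]
These sets are clopen, $Y$ is independent, and $Q\sub R$. A vertex outside $Y$ is non-adjacent to fewer than $t$ points of $Q$, since otherwise an edge from it into $P$ would extend the pattern.

If every vertex of $R$ had a loop, then (G2) would give $\Adj(u)=V\sm Y$ for all $u\in R$, and $Q$ would not be twin-free. So there is a nonempty independent clopen $U\sub R$. Then $S=Y\cup U$ is independent, and $\Adj(S)$ is disjoint from $Y$ and contains $Nt$ points of $Q$. Any $t$ of these points dominate $\Adj(S)$, so $S$ is $N$-good.
\end{proof}

\begin{theorem}\label{thm:z5}
$|\PTAB(\BP{2,5}{2,\omega})|=\aleph_0$.
\end{theorem}
\begin{proof}
Let $L$ be a pretabular extension that is not an inflation logic. By Fact~\ref{fact:V} and Lemmas~\ref{lem:rich} and~\ref{lem:good}, it has a frame with infinitely many vertices and finitely many twin classes. Splitting an infinite twin class into $N$ clopen parts gives a stable partition of $V$. The quotients form a series that depends only on the finite graph of twin classes and on the chosen class. This proves countability.

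For the lower bound take the graph on $v_0,\dots,v_N$, where $N\geq4$, with $v_i\sim v_j$ if and only if $|i-j|\geq2$. It satisfies (G1) and (G2), so its frame has z-degree at most $5$. The singleton $\{v_0\}$ generates $V$, and then all $\{v_i\}$ by successively taking non-neighbours. Apply Lemma~\ref{lem:infinite}.
\end{proof}

\begin{theorem}\label{thm:z4}
$\PTAB(\BP{2,4}{2,\omega})$ and $\PTAB(\BP{2,2}{\omega,\omega})$ are finite.
\end{theorem}
\begin{proof}
In a graph of z-degree at most $4$ no vertex misses an edge, so non-adjacent vertices are twins. Given a base $(F,x)$, let $T=\up x\cap V$. Partition $V$ into the singletons of $T$, the remainders of their twin classes, and the rest. This partition is stable, and if $x$ is an edge it can be given a cell of its own. So reduced bases have at most five vertices and bounded size.

Now let $V$ be infinite. If there are arbitrarily many disjoint edges, then $V$ is $N$-rich for all $N$ and Lemma~\ref{lem:rich} applies. Otherwise a finite set meets all edges, so some twin class $T'$ is cofinite and independent. The partition into $V\sm T'$ and $N$ clopen parts of $T'$ is stable. It gives one of two series, according as $V\sm T'$ contains an edge or not. By Fact~\ref{fact:V} this proves the first claim.

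In a frame of depth $2$ and z-degree at most $2$, of any width, every vertex lies on every edge. So reduced bases have at most three points. If the frame is infinite, splitting one of $V,E$ into $N$ clopen parts and collapsing the other gives an antichain inflation.
\end{proof}

\section{Pretabular tense logics in $\NExt(\BP{\omega,l}{2,2})$ and $\NExt(\BP{\omega,2}{2,3})$}\label{sec:width}

In this section $L$ is a pretabular extension of $\BP{\omega,l}{2,2}$ with $l<\omega$, or of $\BP{\omega,l}{2,3}$ with $l=2$. An \emph{$L$-poset} is a rooted descriptive poset for $L$. Every $L$-poset has back-width at most $2$ or z-degree at most $2$.

Maximal points above two comparable points have a common minimal point below them, and a maximal point shares a minimal point with at most six maximal points, including itself. So an $L$-poset has at most $6^l$ maximal points, and its antichains have at most $w=3\cdot6^l$ points. By Dilworth's theorem it is a union of $w$ chains.

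\subsection{Thick chains}

\begin{definition}
A pair $x<x'$ is \emph{thick} if (a) two incomparable points lie between $x$ and $x'$, or (b) there is a three-element antichain each point of which lies below two incomparable points of $\dn x'\sm\dn x$. A chain $x_0<\dots<x_s$ is \emph{thick of length $s$} if all its consecutive pairs are thick.
\end{definition}

\begin{lemma}\label{lem:tight}
Let $x<x'$ be thick in an $L$-poset, and suppose that $x$ and $y$ have a common lower bound. Then $y$ is comparable with a point of $\dn x'\sm\dn x$.
\end{lemma}
\begin{proof}
In case (a) this follows from the bound on forth-width. In case (b) the back-width is $3$, so the z-degree is at most $2$. Let $T$ be the antichain, and suppose that the conclusion fails. By the bound on forth-width, $y$ has no common lower bound with any $t\in T$. So $T\cup\{y\}$ is an antichain, which can have no upper bound, while $y$ and $t$ have a common upper bound $u_t$. Thus $x'\nleq u_t$. Also $u_t\nleq x'$, as $y\nleq x'$. Since $x'$ and the $u_t$ have a common lower bound, the $u_t$ form a chain. Its greatest element is above $T\cup\{y\}$, a contradiction.
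\end{proof}

\begin{lemma}\label{lem:thick}
If there are arbitrarily long thick chains in $L$-posets, then $L$ is an inflation logic.
\end{lemma}
\begin{proof}
We first show that for $x_0<\dots<x_w$ in an $L$-poset $X$ there is a clopen downset between $\dn x_0$ and $\dn x_w$. Let $Y=X\sm\dn x_w$. Its closure $\overline Y$ is an upset, because $\dn$ preserves open sets. If $C$ is a chain, so is $\overline{Y\cap C}$. If $y<y'$ are in $\overline{Y\cap C}$, then the neighbourhood $X\sm\up y'$ of $y$ contains a point of $Y\cap C$. That point is below $y'$, so $y'\in Y$. Hence $|\overline Y\sm Y|\leq w$. It follows that $\overline Y$ is disjoint from $\dn x_0$, since otherwise it would contain $x_0,\dots,x_w$. Take a clopen set that includes $\dn x_0$ and is disjoint from $\overline Y$, and close it downwards.

A long thick chain therefore gives clopen downsets $D_0\sub\dots\sub D_N$ such that for every $i<N$ there is a thick pair $x<x'$ with $D_i\sub\dn x$ and $\dn x'\sub D_{i+1}$. The set $\up D_i$ is determined by the minimal points of $X$ in $D_i$, of which there are at most $w$. So we may assume that all $\up D_i$ equal one set $U$, with $N\geq2$ still as large as we wish. By Lemma~\ref{lem:tight}, for $i<N$,
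\begin{equation}\label{eq:layers}
D_i\sub\dn(D_{i+1}\sm D_i)\qquad\text{and}\qquad U\sm D_{i+1}\sub\up(D_{i+1}\sm D_i).
\end{equation}
Let $I=X\sm U$. This is a clopen downset, and $\up I\cap D_N=\ve$.

If $X$ has back-width at most $2$, then $I=\ve$. Indeed, all thick pairs are then of kind (a). A point $y\in U\sm D_N$ is comparable with, and so above, one of the two incomparable points of the thick pair between $D_1$ and $D_2$. Hence $y$ is above all of $D_1$, which contains two incomparable points. Every point below $y$ is comparable with one of these, and so lies in $U$. Thus $U$ is both an upset and a downset, and $U=X$.

If $I\neq\ve$, then the z-degree is at most $2$. A point of $I$ and a point of $U\sm\up I$ have no common lower bound, so they have a common upper bound, which lies in $U\cap\up I$. Together with \eqref{eq:layers}, this shows in both cases that the nonempty sets among
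\[
D_0,\quad D_1\sm D_0,\quad\dots,\quad D_{N-1}\sm D_{N-2},\quad U\sm(D_{N-1}\cup\up I),\quad U\cap\up I,\quad I
\]
form a stable partition. Its quotient is a chain inflation of a base with one or three points.
\end{proof}

\subsection{Strands and cuts}

In this subsection we assume that no $L$-poset has a thick chain of length $s$. We use the following \emph{splitting principle}. Suppose that a property of pairs $x<x'$ in a chain $C$ is preserved when the interval $[x,x']$ is enlarged, and that there is no $x_0<\dots<x_t$ in $C$ all of whose consecutive pairs have it. Then $C$ splits into at most $t$ intervals that contain no such pair. To see this, classify the points by the greatest length of such a sequence ending in them.

Split each of the $w$ chains of an $L$-poset into at most $s$ intervals $I$ without thick pairs. Each $\up I\cap\dn I$ is a chain. So the atoms of the Boolean algebra generated by all $\up I$ and $\dn I$ partition the poset into at most $q=4^{ws}$ convex chains. We call them \emph{strands}. Let $x$ lie in a strand $A$, and let $B\neq A$ and $C\neq B$ be strands. We call the functions
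\[
x\mapsto\up x\cap B,\qquad x\mapsto\dn x\cap B,\qquad x\mapsto\dn(\dn x\cap B)\cap C
\]
\emph{up-views}, \emph{down-views} and \emph{second down-views}, respectively.

\begin{lemma}\label{lem:segments}
Each strand splits into intervals, called \emph{segments}, whose number is bounded in terms of $L$, such that on every segment:
\begin{enumerate}[(1)]
\item at most one up-view is non-constant;
\item if two down-views are non-constant, then all other views, of all three kinds, are constant.
\end{enumerate}
\end{lemma}
\begin{proof}
Views are monotone or antitone, and their number is bounded. By the splitting principle and the pigeonhole principle, it suffices to bound the length of a sequence $x_0<\dots<x_t$ in a strand along which all views of a fixed forbidden combination change at every step.

(1) Suppose the up-views in $B$ and $C$ change, and $t\geq3$. For $i<3$ choose $b_i\in B$ and $c_i\in C$ above $x_i$ but not above $x_{i+1}$. By convexity they are all incomparable with $x_3$. They are above $x_0$, so they are comparable with each other. This forces $b_0<c_1<b_2$, contrary to the convexity of $B$.

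(2) Suppose the down-views in $B$ and $C$ change. For $i\geq1$ choose any $b_i\in B$ and $c_i\in C$ below $x_i$ but not below $x_{i-1}$. Both sequences increase, and $b_h,c_h\parallel x_i$ for $h>i$. Moreover $b_i\parallel c_j$ for $i,j\leq t-3$. Suppose, for instance, that $b_i\leq c_j$. Then $i\leq j$, and the points $b_h,c_h$ with $h>j$ are above $b_i$ and incomparable with $x_i\geq b_i$. So they are comparable with each other, which forces $b_{j+1}<c_{j+2}<b_{j+3}$, contrary to convexity. We discard the last three indices and consider a further view that changes at every step.

If it is a third down-view, with points $e_i$ chosen in the same way, then for large $t$ the set $\{x_0,b_1,c_1,e_1\}$ is an antichain below $x_1$, which is impossible.

If it is an up-view, choose $y_i$ in the corresponding strand above $x_i$ but not above $x_{i+1}$. The antichain $\{x_i,b_{i+1},c_{i+1}\}$ lies below the incomparable points $x_{i+2},y_{i+1}\in\dn y_{i+2}\sm\dn y_i$. So $y_0<y_2<\cdots$ is thick, which bounds $t$.

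If it is a second down-view, its intermediate down-view also changes at every step, so we may assume that the intermediate strand is $B$. We can then choose the $b_i$ together with points $e_i\leq b_i$ outside $B$ such that $e_i\notin\dn(\dn x_{i-1}\cap B)$. Now $e_{i+1}\parallel b_i$, by this choice and convexity. Also $c_i\nleq e_{i+1}$, as $c_i\parallel b_{i+1}$. Finally $e_{i+1}\nleq c_i$, as otherwise the antichain $\{x_i,b_{i+1},c_{i+1}\}$ would lie above $e_{i+1}$. Each point of the antichain $\{e_{i+1},b_i,c_i\}$ is below $x_{i+1}$ and below one of $b_{i+2},c_{i+2}$. So $x_1<x_3<\cdots$ is thick, which bounds $t$.
\end{proof}

A \emph{cut} $\alpha$ of a strand $A$ is a division of $A$ into an initial part $\alpha^-$ and a final part $\alpha^+$, possibly empty. Cuts of $A$ are ordered by inclusion of initial parts. For strands $A\neq B$ we define the \emph{up-map} $u_{AB}$ and the \emph{down-map} $d_{AB}$, from cuts of $A$ to cuts of $B$, by
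\[
u_{AB}(\alpha)^+=\up\alpha^+\cap B,\qquad d_{AB}(\alpha)^-=\dn\alpha^-\cap B.
\]
These maps are monotone, and $d_{BA}(\beta)\leq\alpha$ if and only if $\beta\leq u_{AB}(\alpha)$. Put $u_{AB}^*=d_{BA}$, $d_{BA}^*=u_{AB}$ and $(gf)^*=f^*g^*$. Then $ff^*f=f$ for every composite $f$ of maps of one direction.

Let $\Gamma_0$ be a finite set of cuts that contains the ends of all segments, and let $\Gamma$ be its closure under all maps. The sets $\alpha^+$ with $\alpha\in\Gamma$ generate a countable Boolean algebra $\A(\Gamma)$. It is closed under $\up$ and $\dn$, since a nonempty interval $\alpha^+\cap\beta^-$ generates the upset $\up\alpha^+$ and the downset $\dn\beta^-$. The algebra $\A(\Gamma)$ is determined up to isomorphism by the structure consisting of $\Gamma$, its division into strands, its order and its maps.

\begin{lemma}\label{lem:cuts}
Up to isomorphism, there are only countably many algebras $\A(\Gamma)$.
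\end{lemma}
\begin{proof}
After subdividing, we may assume that the segments are the intervals between consecutive cuts of $\Gamma_0$. Every other cut lies in the interior of a unique segment. A map is \emph{active} on a segment if the corresponding view is non-constant there. A segment is \emph{forked} if two down-maps are active on it. The \emph{rank} of $\alpha\in\Gamma$ is the least number of maps needed to reach it from $\Gamma_0$. There are finitely many cuts of each rank. We need three observations.
\begin{enumerate}[(C1)]
\item Let $\alpha$ be interior to $J$. A map that is not active on $J$ sends $\alpha$ to a cut of rank at most $1$. If $J$ is forked, a composite of two down-maps sends $\alpha$ to a cut of rank at most $2$. In both cases the value at $\alpha$ equals the value at an end of $J$.
\item If $f$ is a map and $f(\alpha)$ is interior to $J$, then $f^*$ is active on $J$. Indeed, points of $J$ on opposite sides of $f(\alpha)$ have different views in the strand of $\alpha$.
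\item If $f$ is a composite of $j$ maps of one direction and $f(\alpha)$ has rank greater than $j$, then $\alpha$ and $f^*f(\alpha)$ are interior to the same segment. Indeed, $f$ is constant on the closed interval between them, which therefore contains no cut of $\Gamma_0$.
\end{enumerate}

Consider a path $\alpha_0,\dots,\alpha_T$ in which each step applies one map and $\alpha_i$ has rank $i$. By (C1), every step after the first is active. Suppose $\alpha_i$, with $i\geq1$, lies in a forked segment $J$. The next step is one of the two active down-maps $d$. The step after it is $d^*$, by (C1), (C2) and Lemma~\ref{lem:segments}(1), and it leads back to $J$ by (C3). The path continues in this way to its end.

Suppose instead that none of $\alpha_q,\dots,\alpha_T$ lies in a forked segment. Divide this part of the path into maximal runs of steps of one direction. By convexity a run visits no strand twice, so its length is less than $q$. Suppose that $a$ steps of one direction, with composite $f$, end in $\alpha_p$ and are followed by $a$ steps of the other direction. We claim that the latter compose to $f^*$. Assume that the first $j<a$ steps after $\alpha_p$ are the adjoints of the last $j$ steps before it. By (C3), $\alpha_{p-j}$ and $\alpha_{p+j}$ lie in one segment. It has at most one active map of each direction. So, by (C2), the step out of $\alpha_{p+j}$ is the adjoint of the step into $\alpha_{p-j}$. This proves the claim.

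Since $ff^*f=f$ and the path is shortest, no run lies between two runs that are both at least as long. So the lengths of the runs first strictly increase and then strictly decrease, with at most one repetition at the top. Hence $T\leq q+2q^2$.

For a forked segment $J$ with active maps $d_1,d_2$, put $c_i=d_i^*d_i$. These are closure operators. We have shown that, with finitely many exceptions, the cuts in $\Gamma$ arise from finitely many cuts in forked segments by applying $c_1$ and $c_2$ alternately inside the segment, and then possibly $d_1$ or $d_2$. Call a strictly increasing sequence $\beta_0,\beta_1,\dots$ in $J$ a \emph{ray} if $\beta_{2j+1}=c_1(\beta_{2j})$ and $\beta_{2j+2}=c_2(\beta_{2j+1})$ for all $j$. Its two \emph{shadows} are the sequences
\[
d_1(\beta_{2j})=d_1(\beta_{2j+1})\qquad\text{and}\qquad d_2(\beta_{2j+1})=d_2(\beta_{2j+2}).
\]
They are strictly increasing, since $d_1^*$ and $d_2^*$ send their terms to $\beta_{2j+1}$ and $\beta_{2j+2}$. So $\Gamma$ consists of a finite set, finitely many rays, and their shadows. On a tail of any of these sequences, all maps other than the ones just mentioned take values of rank at most $2$. By monotonicity they are eventually constant.

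It remains to compare two of these sequences in the same strand. Either a tail of one lies above the whole of the other, or they are cofinal in each other and have tails in the same segment. Consider the second case. Two rays then share a tail, because $\beta_j\leq\beta'\leq\beta_{j+1}=c_i(\beta_j)$ implies $c_i(\beta')=\beta_{j+1}$. A ray and a shadow cannot occur together, because an up-map is active on the segment of a shadow. Two shadows are sent by the unique active up-map into rays that are cofinal in each other, so they also share a tail.

Thus $\Gamma$ is the union of a finite set and finitely many disjoint increasing sequences that do not interleave, and on each sequence each map is constant or is given by the formulas above. Such a structure has a finite description.
\end{proof}

\subsection{Counting the logics}

\begin{theorem}\label{thm:width}
$|\PTAB(\BP{\omega,2}{2,3})|=\aleph_0$, and $|\PTAB(\BP{\omega,l}{2,2})|=\aleph_0$ for $2\leq l<\omega$.
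\end{theorem}
\begin{proof}
For the lower bound, order $x_0,\dots,x_N$ by $x_i>x_j$ if and only if $j\geq i+2$, and add a bottom. This frame validates $\BP{\omega,2}{2,2}$. Taking incomparable points successively shows that $\{x_0\}$ generates all $\{x_i\}$. Apply Lemma~\ref{lem:infinite}.

For the upper bound we may assume that $L$ is not an inflation logic. Then there is an infinite $L$-poset, and thick chains have bounded length by Lemma~\ref{lem:thick}.

\emph{Case 1: in some $L$-poset, finitely many clopen upsets generate an infinite algebra $\B$.} Then $L=\Log(\B)$. If we put the cuts determined by these upsets into $\Gamma_0$, then $\B$ is a finitely generated subalgebra of the countable algebra $\A(\Gamma)$. By Lemma~\ref{lem:cuts}, whose finite descriptions do not depend on $L$, there are countably many possibilities.

\emph{Case 2: otherwise.} Then there are arbitrarily large finite $L$-posets. Fix numbered strands and segments in each of them. Let $\Gamma(\alpha_1,\dots,\alpha_t)$ be the closure of the cuts $\alpha_i$ together with the ends of the segments. The algebra $\A(\Gamma(\alpha,\alpha'))$ is generated by boundedly many convex sets, so it lies in an algebra generated by boundedly many upsets. The latter algebras have bounded size, since otherwise an ultraproduct would put us in Case 1. So the structures $\Gamma(\alpha,\alpha')$, with names for $\alpha$, $\alpha'$ and the ends of the segments, have finitely many isomorphism types.

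By Ramsey's theorem there is a type $\tau$ such that, for every $t\geq2$, some finite $L$-poset has cuts $\alpha_1<\dots<\alpha_t$ in one strand with all pairs $\alpha_i<\alpha_j$ of type $\tau$. The maps are unary and the order is binary, so $\tau$ and $t$ determine $\Gamma(\alpha_1,\dots,\alpha_t)$ up to isomorphism. The corresponding algebras are simple $L$-algebras of unbounded size. Hence $\tau$ determines $L$, and there are only countably many finite types.
\end{proof}

\section{Continuum many pretabular logics of finite z-degree}\label{sec:rigid}

\begin{definition}
Let $F$ be an infinite rooted poset of finite z-degree, let $\G$ be a finite family of subsets of $F$, and let $\A$ be the algebra generated by $\G$. We call $(F,\G)$ \emph{rigid} if
\begin{enumerate}[(R1)]
\item $\A$ contains all singletons;
\item every infinite subalgebra of an ultrapower of $\A$ contains the diagonal images of the members of $\G$.
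\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:rigid}
If $(F,\G)$ is rigid, then $\Log(\A)$ is pretabular and lacks the FMP. Rigid pairs with non-isomorphic posets give different logics.
\end{lemma}
\begin{proof}
A non-tabular extension of $\Log(\A)$ has an infinite simple algebra. This embeds into an ultrapower of $\A$, and so contains a copy of $\A$ by (R2). Hence $\Log(\A)$ is pretabular.

The finite simple algebras for $\Log(\A)$ embed into $\A$. If their sizes were unbounded, an ultraproduct of finite subalgebras of $\A$ would be infinite. By (R2), some finite subalgebra would then include $\G$, which is impossible. So the FMP fails.

Let $\A'$ come from another rigid pair and have the same logic. Then $\A'$ contains a copy of $\A$. By (R2), $\A'$ has no proper infinite subalgebra, so $\A'\cong\A$. By (R1) the poset can be recovered from the atoms and the operation $\up$.
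\end{proof}

In the proofs of (R2) below, $\B$ is an infinite subalgebra of an ultrapower of $\A$, viewed as an algebra on $F^*$. We use the following observation.
\begin{quote}
$(\ast)$ For every finite partition of $F^*$ into members of $\B$ and every $j$, the set of all $x$ such that $x^\sharp$ meets more than $j$ cells belongs to $\B$.
\end{quote}

\subsection{Graphs with hubs}

For $\alpha\sub\mathbb Z^+$ let $G_\alpha$ be the graph consisting of a path $v_0,v_1,\dots$ with one leaf attached to $v_i$ for each $i\in\alpha$. Add a vertex $s$ that has a loop $\ell$ and is adjacent to all vertices of $G_\alpha$. Add a vertex $s'$ adjacent to all vertices of $G_\alpha$ except $v_0$. We define four posets, with the following bounds $(k,l,n,m)$.
\begin{center}
\begin{tabular}{lll}
$P^1_\alpha$&the vertices and edges of this graph, each edge below its ends&$(2,6,2,\omega)$\\
$P^2_\alpha$&$P^1_\alpha$ with a new vertex $\infty$ above all edges&$(2,4,3,\omega)$\\
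$P^3_\alpha$&$P^2_\alpha$ with a new point $b$ below all vertices&$(2,3,\omega,\omega)$\\
$P^4_\alpha$&$P^1_\alpha$ with a new top $t$&$(3,2,2,\omega)$
\end{tabular}
\end{center}
The z-degree of $P^1_\alpha$ is at most $6$ because the graph has diameter $2$. Let $H$ be the set of those of $s,s',\infty,b,t$ that are present. We call them \emph{hubs}, and all other points \emph{low}. For low $x$ we have $|x^\sharp|\leq7$.

\begin{lemma}\label{lem:hubs}
Each $P^i_\alpha$ is rigid, with $\G=\{H\}$ for $i\leq3$ and $\G=\{H,\{t\}\}$ for $i=4$.
\end{lemma}
\begin{proof}
(R1) In $P^3_\alpha$ we have $\{b\}=H\cap\dn H^c$. Relativizing to the complement of $b$ or $t$, we may work in $P^2_\alpha$ or $P^1_\alpha$. The set of low vertices is $V_0=\up\dn H\sm\dn H$, and $\ell$ is the only point outside $H\cup\dn V_0$. Then $\{s'\}=H\sm\up\ell$. The set $\up\dn s'$ omits exactly one hub, namely $s$, and exactly one low vertex, namely $v_0$. So we have all hubs, the set of edges of $G_\alpha$, and the spheres about $v_0$ in $G_\alpha$. In the sphere of radius $i$, the vertex $v_i$ is the only one with a neighbour in the next sphere, and there is at most one other vertex. This gives all vertices, and each edge is determined by its ends.

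(R2) Write $x\approx y$ if no member of $\B$ separates $x$ from $y$. If $x\approx y$ are low, then $x^\sharp$ and $y^\sharp$ are finite and hence meet the same $\approx$-classes. So if a set $Y$ of low points meets finitely many classes, then so does $Y^\sharp$. For each hub $h$, all but finitely many low points are within two steps, through low points, of a low point of $h^\sharp$. There are infinitely many classes, so $h^\sharp$ meets infinitely many of them. Applying $(\ast)$ with $j=7$ to a sufficiently fine partition gives $H\in\B$.

In $P^4_\alpha$ the low points other than $\ell$ form a cofinite connected subposet. Some $Y\in\B$ splits its ultrapower. By \L o\'s's theorem, $Y$ separates a low vertex from an edge below it. So $Y'=((Y\cap\up Y^c)\cup(Y^c\cap\up Y))\sm H$ is a nonempty set of low vertices, and $\{t\}=H\cap\up Y'\in\B$.
\end{proof}

\subsection{Ladders with a side point}

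Start with the Rieger--Nishimura ladder $x_0,x_1,\dots$, where $x_i>x_j$ if and only if $j\geq i+2$. Let $\alpha\sub\{6,12,18,\dots\}$. For $i\in\alpha$ insert a point $z_i$ with $x_{i-1}>z_i>x_{i+1}$, and take the transitive closure. The result $Y$ is a union of two chains, and any two of its points have a common lower bound. Let $Q^1_\alpha$ be $Y$ with a new minimal point $p<x_0$, and let $Q^2_\alpha$ be $Q^1_\alpha$ with a new bottom. These posets satisfy the bounds $(\omega,3,2,3)$ and $(\omega,2,3,3)$, respectively.

\begin{lemma}\label{lem:ladders}
$Q^1_\alpha$ and $Q^2_\alpha$ are rigid, with $\G=\{\{p\}\}$.
\end{lemma}
\begin{proof}
Every point other than $p$ is comparable with all but at most four points, while $|p^\sharp|\leq3$. So (R2) follows from $(\ast)$ with $j=3$ and a partition into eight cells.

For (R1), note that $Y$ and $\{x_0\}$ belong to $\A$. For $S\in\A$ so does $\inc(S)=Y\sm S^\sharp$. As long as $j+2\notin\alpha$, we obtain $\{x_{j+1}\}$ from $\inc(x_j)$ by removing singletons already obtained. If $i=j+2\in\alpha$, we obtain $S=\{x_{i-1},z_i\}$ instead. Then
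\begin{align*}
\inc(S)&=\{x_{i-2},x_i\},&\inc(x_i)&=S\cup\{x_{i+1}\},\\
\inc(x_{i+1})&=\{x_i,x_{i+2}\},&\inc(x_{i+2})&=\{z_i,x_{i+1},x_{i+3}\}
\end{align*}
give in turn $x_i$, $x_{i+1}$, $x_{i+2}$ and the two points of $S$. We resume with $j=i+2$.
\end{proof}

\subsection{A chain with three side chains}

Let $\alpha:\omega\to\{0,1,2\}$ be an infinite concatenation of the words $012$ and $0102$ that begins with $0102$. Consecutive values of $\alpha$ differ, and any eight consecutive values include $0$, $1$ and $2$. Take a chain $B=\{b_0<b_1<\cdots\}$ and a set $E=\{e_i:i\in\omega\}$. Make each $E_c=\{e_i:\alpha(i)=c\}$ a chain, increasing with the index. Add four points $d,p,u,v$, and let $R_\alpha$ be the poset generated by these chains and
\[
e_i<b_i,\qquad d<b_0,\qquad d<p<u,\qquad E_0<v<u,\qquad E_1\cup E_2<u.
\]
Each principal upset is a union of two chains, and each principal downset is a union of four. All points outside $B$ are below $u$. A point of $B$ has a common upper bound with each point of $B\cup E$, and has the common lower bound $d$ or $e_0$ with each other point. So $R_\alpha$ satisfies the bounds $(\omega,2,2,4)$.

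\begin{lemma}\label{lem:side}
$R_\alpha$ is rigid, with $\G=\{\{p\}\}$.
\end{lemma}
\begin{proof}
(R1) From $p$ we obtain $u$ and $d$, then $B=\up d\sm\{d,p,u\}$ and $E=\dn B\sm(B\cup\{d\})$, and then $v$ and $E_0=\dn v\cap E$. Suppose we have $b_j,e_j$ for $j<i$, and a set $Z\in\A$ with $Z\sub E$, $e_{i+1}\in Z$ and $e_i\notin Z$. Then
\[
B\sm\up(Z\sm\{e_j:j<i\})=\{b_0,\dots,b_i\}.
\]
This gives $b_i$, and $\dn b_i$ gives $e_i$. Use $Z=E\sm E_0$ for $i=0$ and $Z=E_0$ for $i=1$. After that we have $E_1=\up e_1\cap E$ and $E_2$, and can use $Z=E_{\alpha(i+1)}$.

(R2) Call a subset of the ultrapower \emph{large} if the members of $\B$ have infinitely many traces on it. If $Z$ is large and $Z'$ is not, then infinitely many pairwise disjoint members of $\B$ meet $Z$ and avoid $Z'$.

Suppose $B^*$ is not large. Then $\B$ has infinitely many disjoint nonempty members $Y\sub E^*$. Each has an element $e_i$ of least index, and $\up Y\cap B^*=\{b_j:j\geq i\}$. These traces are distinct, a contradiction.

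Suppose $E_c^*$ is not large. Then infinitely many disjoint $Y\in\B$ meet $B^*$ and avoid $E_c^*\cup\{u,v\}$. Members of $\A$ are Boolean combinations of upsets, so their traces on $B$ are finite or cofinite. Hence all but at most one of these $Y$ contain a greatest $b_i$, and then $\dn Y\cap E_c^*=\{e_j\in E_c^*:j\leq i\}$. Indices that differ by at least eight give different traces, again a contradiction.

For every $x\neq p$ the set $x^\sharp$ includes one of the four large chains, while $|p^\sharp|=3$. So $\{p\}\in\B$ by $(\ast)$.
\end{proof}

\begin{theorem}\label{thm:finitez}
For each of the seven quadruples with $l<\omega$ listed in Theorem~\ref{thm:main}(1), the logic $\BP{k,l}{n,m}$ has $2^{\aleph_0}$ pretabular extensions without the FMP.
\end{theorem}
\begin{proof}
Each of the seven families has $2^{\aleph_0}$ parameters $\alpha$. The proofs of (R1) recover $\alpha$ from the poset and finitely many distinguished points. The posets are countable, so each isomorphism type arises from only countably many $\alpha$. Apply Lemmas~\ref{lem:rigid}--\ref{lem:side}.
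\end{proof}

\section{Pretabular tense logics in $\NExt(\BP{2,\omega}{2,3})$ and $\NExt(\BP{3,\omega}{2,2})$}\label{sec:garland}

We decorate the infinite garland according to a Toeplitz sequence.

\begin{definition}
Let $S\sub\omega$ have infinite complement. A \emph{site} is an integer of the form $2^{j+2}o$ with $j\in S$ and $o$ odd. Order $\mathbb Z$ by placing each even integer below its two neighbours. For every site $c$ add two \emph{new points} $c^-<c-1$ and $c^+<c+1$, and call the result $G^2_S$. Let $G^3_S$ be obtained from $G^2_S$ by also putting $c<c^-$ and $c<c^+$ for every site $c$.
\end{definition}

The frame $G^2_S$ validates $\BP{2,\omega}{2,3}$, and $G^3_S$ validates $\BP{3,\omega}{2,2}$. Let $G$ be either of them. If $j\notin S$ and $2^j>t$, then translation by any odd multiple of $2^{j+2}$ preserves the pattern of sites in $[-t,t]$. So each ball of $G$ has a copy in every sufficiently long stretch of $G$. Moreover, the proportion of sites in an interval tends to
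\[
\delta(S)=\sum_{j\in S}2^{-j-3}
\]
as the length of the interval grows, uniformly in its position. So a ball of radius $r$ has $(2+4\delta(S))r+o(r)$ points, uniformly in its centre. Since $S$ has infinite complement, $\delta(S)$ determines $S$.

\begin{lemma}\label{lem:balls}
Let $H$ be an infinite rooted image-finite Kripke frame for $\Log(G)$. Then every ball of $G$ is isomorphic to a ball of $H$ of the same radius, with centres corresponding.
\end{lemma}
\begin{proof}
Let $r$ be large, and take a geodesic $y_0,\dots,y_r$ in $H$. Fact~\ref{fact:basic}(4) gives a map $f$ on a ball of radius $r+2$ about some $x_0\in G$, with $f(x_0)=y_0$. Lift the geodesic to a path $x_0,\dots,x_r$, and let $\rho(z)$ be the distance from $y_0$ to $f(z)$. Since $\rho(x_j)=j$, the lifted path is a geodesic. The neighbours of a new point are pairwise comparable, so $x_1,\dots,x_{r-1}$ are consecutive integers.

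Let $Z$ consist of $x_2,\dots,x_{r-2}$ and the new points all of whose neighbours are among these. We show that $f$ is injective on $Z$. For $z\in Z$ we have $f[z^\sharp]=f(z)^\sharp$. So $f(z)$ determines $\rho(z)$, and also determines whether $z$ has a neighbour with a greater value of $\rho$. Each $x_j\in Z$ has such a neighbour. A new point $z\in Z$ has $\rho(z)>0$, so $\rho(z)$ exceeds the least value on its neighbours by $1$. Hence it has no such neighbour. The values at the new points of a site $c$ are $\rho(c)$ and $\rho(c)+2$ in $G^2_S$, and $\rho(c)$ and $\rho(c)+1$ in $G^3_S$. Sites are at least $4$ apart, so distinct new points of $Z$ have distinct values. This proves injectivity.

If a ball of radius $t+1$ lies in $Z$, then $f$ maps the concentric ball of radius $t$ isomorphically onto a ball of $H$. For large $r$, any given ball of $G$ has a copy in this position.
\end{proof}

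\begin{theorem}\label{thm:infz}
Each of $\BP{2,\omega}{2,3}$ and $\BP{3,\omega}{2,2}$ has $2^{\aleph_0}$ pretabular extensions with the FMP.
\end{theorem}
\begin{proof}
The logic $\Log(G)$ is not tabular, and it contains the usual axioms bounding $|\up x|$ and $|\dn x|$. By Fact~\ref{fact:basic}(2) and (3), a non-tabular extension $L$ of it has an infinite rooted image-finite Kripke frame $H$. Lemma~\ref{lem:balls} gives $L\sub\Log(H)\sub\Log(G)$. So $\Log(G)$ is pretabular. If $\Log(G^i_S)=\Log(G^i_{S'})$, then the same lemma and the count of points in balls give $\delta(S)=\delta(S')$, so $S=S'$.

For the FMP it now suffices to find arbitrarily large finite t-morphic images of $G$. Fix $j$ and consider the group of maps $x\mapsto\pm x+2^{j+3}i$ with $i\in\mathbb Z$. It permutes the sites that are not divisible by $2^{j+2}$. So it acts by automorphisms on the subframe consisting of $\mathbb Z$ and the new points of these sites. Take its orbits as cells. For each remaining site $c$, put $c^-$ and $c^+$ into the cell of $c$. Since $c-1$ and $c+1$ are then in the same cell, the partition is stable. It is finite and has more than $2^{j+2}$ cells.
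\end{proof}

\section{The trichotomy theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are at most $2^{\aleph_0}$ logics, so the quadruples described in (1) give $\kappa=2^{\aleph_0}$ by Theorems~\ref{thm:finitez} and~\ref{thm:infz}. Those in (2) give $\kappa=\aleph_0$ by Theorems~\ref{thm:z3}, \ref{thm:z5} and~\ref{thm:width}, and by Chen's theorem that $|\PTAB(\BP{2,\omega}{2,2})|=\aleph_0$ \cite[Section 7]{Chen}. It remains to show that $\kappa$ is finite for every quadruple covered by neither list.

If one of $k,l,n$ is $1$, then all rooted frames have forth-width $1$, and Theorem~\ref{thm:trees} applies. So let $k,l,n\geq2$. The two lists cover all such quadruples with $l=\omega$. They also cover all those with $k=\omega$, and all those with $k\geq3$ and $m=\omega$. If all four parameters are finite, then rooted posets have bounded size, and $\kappa$ is finite by Lemma~\ref{lem:reduce}, as already shown in \cite{Chen}. This leaves $k=2$ and $m=\omega$, with $l=2$, or with $l=3$ and $n\leq3$, or with $l=4$ and $n=2$. These cases are Theorems~\ref{thm:z3} and~\ref{thm:z4}.
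\end{proof}

\section{Conclusions}\label{sec:concl}

We have located the boundaries between finitely, countably and continuum many pretabular extensions throughout the family $\BP{k,l}{n,m}$. Unbounded z-degree is not needed for a continuum: z-degree $2$ suffices, even together with depth $3$ or with finite width. Both the pretabular extensions of $\mathsf{S4}_t$ with the FMP and those without it number $2^{\aleph_0}$.

We have not computed the exact value of $\kappa$ in the finite cases, and in the countable cases we have not listed the logics without redundancy. We also leave open for which of the seven minimal quadruples of finite z-degree there are $2^{\aleph_0}$ pretabular logics with the FMP. Finally, the logics in Theorem~\ref{thm:main}(2) have pretabular extensions described by finite data, so it is natural to ask whether tabularity is decidable above them.

\end{document}
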